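\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Var}{Var}

\title{Exactly Unbiased and Fully Efficient Estimation of Treatment Effects\\ in Cross-over Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madsen, Scheike and Pipper showed that G-computation from a weighted least squares fit to a cross-over trial is robust to misspecification when the weight matrix is exchangeable over periods. They asked what happens with other weight matrices, and whether the method gains efficiency.

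We determine exactly which weight matrices give robustness. We also show that the resulting estimators can be biased in finite samples and arbitrarily inefficient.

Our main result removes both defects. For every design without carry-over, with or without a treatment effect common to all periods, we find the infimum of the variances of all unbiased estimators, at each sample size and each distribution. We then construct one estimator that is exactly unbiased, has an exactly unbiased variance estimator, and attains this bound asymptotically at every distribution. It is also locally asymptotically minimax among all estimators. The only regularity condition is a finite moment of some order greater than two.
\end{abstract}

\section{Introduction}
In a cross-over trial each subject receives several treatments in a randomized order, so that treatments can be compared within subjects. Thorough QT studies of cardiac safety are a standard example. The usual analysis is a linear mixed model with the baseline measurements as covariates \cite{KR}. Such a model is rarely believed literally, and one would like both the validity and the precision of the analysis to be guaranteed without it.

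Madsen, Scheike and Pipper \cite{MSP} addressed validity. They considered trials in which every subject receives every treatment once, and working regressions that contain a mean for each treatment and time point. Their main theorem says that if the weight matrix has equal diagonal blocks and equal off-diagonal blocks, then G-computation coincides with an augmented estimator that is protected by the randomization. They left two questions open. One is whether these estimators are more efficient than the unadjusted estimator, which they expected to be so. The other is what happens with a more flexible weight matrix.

Later work has extended model-robust analysis to two-period trials with behavioural carry-over \cite{SY}, and to stepped wedge and cluster cross-over trials \cite{WWL,LL}. Closest to our aim, Jiang and Ding \cite{JD} obtain, for general cross-over designs, the best unbiased estimator among those that are linear in the sequence means. For stepped wedge trials, Li et al.\ \cite{LLCT} derive an efficiency bound that uses the histories shared by different sequences, and attain it when the nuisance functions are correctly specified.

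A cross-over trial is also a missing data problem with non-monotone patterns. In such problems the efficient influence function is known to be a projection \cite{RRZ,Tsiatis}, and efficient estimation has recently been studied in \cite{Berrett,XTLR}. These two papers require some complete cases, and the estimator of \cite{Berrett} also requires smoothness. In a cross-over trial no subject is a complete case. Finally, it is well known that regression adjustment is biased in finite samples \cite{Freedman}, and that sample splitting can remove the bias \cite{WDTT,VDV,LSLD}.

We answer both questions of \cite{MSP} and then solve the underlying optimization problem. Theorem~\ref{th:weights} replaces their sufficient condition on the weight matrix by necessary and sufficient ones. Theorem~\ref{th:main}, the main result, gives the exact variance bound for all unbiased estimators, linear or not, together with an exactly unbiased estimator that attains it asymptotically. It covers every design and requires neither densities, smoothness nor a correct working model. The improvement over linear estimators can be arbitrarily large.

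Section 2 sets up the model. Section 3 contains the estimators and the results. Section 4 compares the estimators in four examples that can be computed exactly, and Section 5 discusses scope and limitations. The proofs are in the appendices.

\section{Notation and assumptions}
There are $n$ subjects and $P\ge2$ periods, with $T$ post-baseline measurements in each period. For a generic subject, $X$ is the vector of all baseline measurements, $Z=(Z_1,\dots,Z_P)$ is the treatment sequence, and $Y=(Y_1,\dots,Y_P)$, with $Y_p\in\mathbb R^T$, is the stacked outcome vector. We observe $O=(Z,X,Y)$. A \emph{design} is a finite set $\cS$ of at least two sequences, with allocation probabilities $\pi_s>0$.

We call a pair $(p,z)$ of a period and a treatment a \emph{cell}, and identify a sequence $s$ with its set of cells $\{(p,s_p):p=1,\dots,P\}$. Let $\cC$ be the set of cells that occur in the design. The potential outcomes are stacked in $\bY=(Y_p^z)_{(p,z)\in\cC}$, and $\bY_a$ is the part belonging to a set $a\subseteq\cC$. The selection matrix $J_s$ is defined by $J_s\bY=(Y_1^{s_1},\dots,Y_P^{s_P})$. We write $F=(X,\bY)$ for the full data, and fix $\kappa\in(2,4]$, which may be arbitrarily close to 2.

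\begin{ass}[\bfseries No carry-over]\label{a1}
The full data $F_1,\dots,F_n$ are independent draws from a distribution $Q$ with $E|\bY|^\kappa<\infty$, and $Y_i=J_{Z_i}\bY_i$.
\end{ass}

This corresponds to the latent variable model of \cite{MSP} with unrestricted latent variables, since $F$ itself may serve as the latent variable. We allow both simple randomization and permuted blocks.

\begin{ass}[\bfseries Randomization]\label{a2}
The assignments are independent of $F_1,\dots,F_n$ and are made in $N\geq3$ independent blocks of fixed size $b$, so that $n=Nb$. Either $b=1$ and $\mathbb P(Z=s)=\pi_s$, or each block contains every sequence $s$ exactly $b\pi_s$ times, in uniformly random order.
\end{ass}

In both cases $\mathbb P(Z_i=s)=\pi_s$, and expectations of functions of a single $O$ refer to this marginal distribution.

\begin{ass}[\bfseries Mean structure]\label{a3}
The vector $m(Q)=E\bY$ lies in a given linear subspace $\cL$.
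\end{ass}

Two choices of $\cL$ are of interest. The \emph{unrestricted} choice, the whole space, assumes nothing. The \emph{additive} choice, $m_{pz}=\rho_p+\alpha_z$, says that treatment effects are the same in all periods, which is Assumption 2 of \cite{MSP}. Let $\cM$ be the set of all $Q$ allowed by Assumptions \ref{a1} and \ref{a3}. Our target is
\[
\theta(Q)=c^\top m(Q)
\]
for a given vector $c$. We call an estimator \emph{unbiased} if it has finite variance and mean $\theta(Q)$ under every $Q\in\cM$.

A design is \emph{uniform} if its sequences are permutations of the treatments $0,\dots,P-1$ and $\mathbb P(Z_p=z)=1/P$ for all $p$ and $z$. This is the setting of \cite{MSP}. The targets there are the coordinates $\mu_t(z)$ of
\[
\mu(z)=\frac1P\sum_{p=1}^PE(Y_p^z-Y_p^0),\qquad z=1,\dots,P-1.
\]
A uniform design is a \emph{Latin square} if it has exactly $P$ sequences. It is \emph{pairwise balanced} if $\mathbb P(Z_p=z,Z_q=z')=1/\{P(P-1)\}$ whenever $p\ne q$ and $z\ne z'$, as when all $P!$ sequences are equally likely.

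\section{Estimation}
We begin with uniform designs and the three estimators of \cite{MSP}. The unadjusted estimator is
\[
\hat\mu_1(z)=\frac1n\sum_{i,p}\{I(Z_{ip}=z)-I(Z_{ip}=0)\}Y_{ip}.
\]
A \emph{working model} predicts $Y_p^z$ by $h_p(x,z,\beta)=\alpha_z+w_p(x,z)\eta$. Here $\beta=(\alpha,\eta)$, the $\alpha_z\in\mathbb R^T$ are free, and $w_p$ is an arbitrary, possibly empty, matrix of covariates. With design matrices $D_i$ and a weight matrix $V$, the fit $\hat\beta$ solves
\begin{equation}\label{wls}
\sum_{i=1}^nD_i^\top V^{-1}(Y_i-D_i\hat\beta)=0.
\end{equation}
Writing $\hat\varepsilon_i=Y_i-D_i\hat\beta$, the G-computation estimator and the augmented estimator are
\begin{align*}
\hat\mu_2(z)&=\frac1{nP}\sum_{i,p}\{h_p(X_i,z,\hat\beta)-h_p(X_i,0,\hat\beta)\},\\
\hat\mu_3(z)&=\hat\mu_2(z)+\frac1n\sum_{i,p}\{I(Z_{ip}=z)-I(Z_{ip}=0)\}\hat\varepsilon_{ip}.
\end{align*}
In statements about consistency we assume that the covariates are square integrable and that $E(D^\top V^{-1}D)$ is nonsingular.

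Define matrices $L_s$ and $C$ by $(L_s\alpha)_p=\alpha_{s_p}$ and $(C\alpha)_z=\alpha_z-\alpha_0$ for $z\geq1$. Then $V^{(s)}=L_s^\top VL_s$ is $V$ with its $T\times T$ blocks ordered by treatment instead of by period. Put
\[
W=V^{-1},\qquad G_0=E(L_Z^\top WL_Z),\qquad G_1=E(L_Z^\top WJ_Z),\qquad \Lambda=E(L_Z^\top J_Z).
\]
We say that $V$ is \emph{block exchangeable} if its diagonal blocks are all equal and its off-diagonal blocks are all equal. This is the condition of \cite{MSP}.

\begin{theo}[\bfseries Characterization of the weight matrices]\label{th:weights}
Let the design be uniform, let $\cL$ be unrestricted, and let $V$ be symmetric positive definite.
\begin{enumerate}
\item[(i)] We have $\hat\mu_2=\hat\mu_3$ for all working models and all data sets if and only if $V^{(s)}$ is the same for all $s\in\cS$.
\item[(ii)] The estimator $\hat\mu_2$ is consistent for $\mu$ for all working models and all $Q\in\cM$ if and only if $CG_0^{-1}G_1=C\Lambda$.
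\item[(iii)] For a Latin square the two conditions are equivalent. For a pairwise balanced design, the condition in (i) is block exchangeability, whereas the condition in (ii) is $\Omega_1=\dots=\Omega_P$, where
\[
\Omega_q=W_{qq}-\frac1{P-1}\sum_{p\ne q}W_{pq}.
\]
\end{enumerate}
\end{theo}
\begin{proof}See Appendix A.\end{proof}

Sufficiency in (i) uses only that $V$ is invertible, so it contains Theorem 1 of \cite{MSP}. The argument is in the spirit of Kruskal's condition for ordinary and generalized least squares to agree \cite{Kruskal}. The new classes are larger than the old one. A cyclic Latin square permits every block circulant $V$, and a pairwise balanced design imposes only $P-1$ matrix equations for consistency.

No choice of $V$ settles the estimation problem, however. Section 4 shows that $\hat\mu_2=\hat\mu_3$ can be biased at every $n$, so the unbiasedness stated in \cite{MSP} holds only asymptotically. It also shows that all linear estimators can be arbitrarily inefficient. We therefore turn to arbitrary estimators, and at the same time to arbitrary designs.

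Let $\Pi=E(J_Z^\top J_Z)$, the diagonal matrix of cell probabilities, and put
\[
H=\Pi^{-1}J_Z^\top Y,\qquad u_0=c^\top H .
\]
Since $E(H\mid F)=\bY$, the average of the $u_0(O_i)$ is unbiased. For a uniform design and $\theta=\mu_t(z)$ it is $\hat\mu_{1t}(z)$.

Two kinds of functions have mean zero throughout $\cM$. Subjects on sequences $s$ and $s'$ both reveal the baselines and the cells in $s\cap s'$. This gives the \emph{overlap variates}
\begin{equation}\label{overlap}
\left\{\frac{I(Z=s)}{\pi_s}-\frac{I(Z=s')}{\pi_{s'}}\right\}f(X,\bY_{s\cap s'}),\qquad s\ne s',
\end{equation}
with $f$ bounded and measurable. Assumption \ref{a3} gives the \emph{constraint variates} $\lambda^\top H$, $\lambda\in\cL^\perp$. Let $\cU$ be the linear span of both kinds, and let $\bar\cU$ be its closure in $L^2$ under $Q$. Define
\begin{equation}\label{bound}
\varphi=u_0-\theta(Q)-\operatorname{Proj}(u_0\mid\bar\cU),\qquad
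\sigma^2(Q)=E\varphi^2=\inf_{u\in\cU}\Var_Q(u_0-u).
\end{equation}
Taking $f=1$ in (\ref{overlap}) shows that $E(\varphi\mid Z)=0$.

We estimate the projection by least squares on a growing list of variates, as in Monte Carlo integration with control variates \cite{PS}. Fix a list $u_1,u_2,\dots$ that consists of a basis of the constraint variates and of all overlap variates in which $f$ is $1$ or the indicator of a rectangle with rational endpoints. Put $k=\lceil\log n\rceil$ and
\[
g_\gamma=u_0-\sum_{l=1}^k\gamma_lu_l,\qquad\gamma\in\mathbb R^k.
\]
Arrange the blocks on a circle. The \emph{training blocks} of block $j$ are the $N'=\lfloor(N-1)/2\rfloor$ blocks that follow it. Let $\hat\gamma_j$ minimize the sum of $g_\gamma(O_i)^2$ over these training blocks, subject to $\sum_l|\gamma_l|\le k$. In case of ties, take the minimizer of least Euclidean norm. With $\hat g_j=g_{\hat\gamma_j}$, set
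\begin{equation}\label{est}
\hat\theta_j=\frac1b\sum_{i\in\text{block }j}\hat g_j(O_i),\qquad
\hat\theta=\frac1N\sum_{j=1}^N\hat\theta_j,\qquad
\hat v=\frac1{N(N-1)}\sum_{j=1}^N(\hat\theta_j-\hat\theta)^2 .
\end{equation}
No two blocks are used to train each other. This makes the $\hat\theta_j$ uncorrelated, as in sequential sample splitting \cite{LvdL}.

To describe local behaviour, write $\|\nu\|=\int(1+|\mathbf y|^\kappa)\,d|\nu|$ for a signed measure $\nu$ on the full data. For an estimator $\tilde\theta$, let
\[
R_{n,\delta}(\tilde\theta,Q)=\sup\left\{nE_{Q'}\big(\tilde\theta-\theta(Q')\big)^2:\ Q'\in\cM,\ \|Q'-Q\|\le\delta\right\}.
\]

\begin{theo}[\bfseries Exact unbiasedness and efficiency]\label{th:main}
Consider any design, any $\cL$ and any $c$, under Assumptions \ref{a1}--\ref{a3}. The following statements hold at every $Q\in\cM$.
\begin{enumerate}
\item[(i)] For every $n$, the infimum of $\Var_Q(\tilde\theta)$ over all unbiased estimators $\tilde\theta$ equals $\sigma^2(Q)/n$.
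\item[(ii)] For every $n$, the estimator $\hat\theta$ is unbiased, and $E_Q\hat v=\Var_Q(\hat\theta)$.
\item[(iii)] As $n\to\infty$,
\[
nE_Q\Big\{\hat\theta-\theta(Q)-\frac1n\sum_{i=1}^n\varphi(O_i)\Big\}^2\to0 .
\]
Moreover $n\Var_Q(\hat\theta)\to\sigma^2(Q)$, $\sqrt n\{\hat\theta-\theta(Q)\}\to\mathcal N(0,\sigma^2(Q))$ in distribution, and $n\hat v\to\sigma^2(Q)$ in probability.
\item[(iv)] For every sequence of estimators $\tilde\theta_n$, biased or not, and every $\delta>0$,
\[
\liminf_{n\to\infty}R_{n,\delta}(\tilde\theta_n,Q)\ \ge\ \sigma^2(Q)\ =\ \lim_{\delta'\downarrow0}\limsup_{n\to\infty}R_{n,\delta'}(\hat\theta,Q).
\]
\end{enumerate}
\end{theo}
\begin{proof}The lower bounds are proved in Appendix B and the remaining statements in Appendix C.\end{proof}

The difficulty lies in the lower bounds. One has to show that the pairwise overlaps (\ref{overlap}) carry all the information in Assumption \ref{a1}, although no subject reveals all of $\bY$ and $Q$ may be degenerate.

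The expansion in (iii) gives joint asymptotic normality over treatments and time points, which is what the tests in a thorough QT study require. Also, $\hat\mu_3$ is asymptotically equivalent to the unbiased estimator obtained by fixing $\hat\beta$ at its limit \cite[Appendix C]{MSP}. By (i), its asymptotic variance is therefore never below that of $\hat\theta$.

We next relate the bound to weighted least squares. Let $h(x)$ be any prediction of $\bY$, and let $V(x,s)$ be any positive definite weight matrices, now allowed to depend on the baselines and the sequence. With $M(x)=\sum_s\pi_sJ_s^\top V(x,s)^{-1}J_s$, define
\begin{equation}\label{gls}
S=h(X)+M(X)^{-1}J_Z^\top V(X,Z)^{-1}\{Y-J_Zh(X)\}.
\end{equation}
Then $E(S\mid F)=\bY$ for all $h$ and $V$. We may thus take $\hat g_j=(c+\lambda)^\top S$ in (\ref{est}), with $h$, $V$ and $\lambda\in\cL^\perp$ fitted on the training blocks by any method. As long as the resulting $\hat\theta_j$ have finite variance, the proof of part (ii) applies unchanged. In this form every weight matrix gives exact unbiasedness. In two important cases a suitable choice also gives the bound.

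\begin{cor}[\bfseries Closed form]\label{cor:closed}
Let $h(x)=E(\bY\mid X=x)$ and $V(x,s)=\Var(Y\mid X=x,Z=s)$, and suppose that the eigenvalues of $V(x,s)$ are bounded away from $0$ and $\infty$. Suppose either that no two sequences share a cell, or that $Y$ is Gaussian given $(X,Z)$. Then
\[
\sigma^2(Q)=\min_{\lambda\in\cL^\perp}(c+\lambda)^\top\Gamma(c+\lambda),\qquad\Gamma=\Var\{h(X)\}+E\{M(X)^{-1}\},
\]
and $\varphi=(c+\lambda)^\top S-\theta(Q)$ at the minimizing $\lambda$.
\end{cor}
\begin{proof}See Appendix D.\end{proof}

For a Latin square, $M(x)^{-1}J_s^\top V(x,s)^{-1}=\Pi^{-1}J_s^\top$, so $V$ drops out of (\ref{gls}). If $\cL$ is unrestricted, the efficient estimator then has the form of $\hat\mu_3$, with predictions based on the baselines of \emph{all} periods. Weighting can help only if sequences share cells or $\cL$ is restricted.

Finally, we return to the comparison with the unadjusted estimator. An asymptotic guarantee is available, and no unbiased estimator can offer one at a fixed sample size.

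\begin{cor}[\bfseries Comparison with $\hat\mu_1$]\label{cor:dom}
Let the design be uniform, let $\cL$ be unrestricted or additive, and let $\theta=\mu_t(z)$. Then $\lim_n n\Var_Q(\hat\theta)\le n\Var_Q\{\hat\mu_{1t}(z)\}$ for every $Q\in\cM$, where the right side does not depend on $n$. For fixed $n$, the only unbiased estimator whose variance is at most that of $\hat\mu_{1t}(z)$ for every $Q\in\cM$ is $\hat\mu_{1t}(z)$ itself.
\end{cor}
\begin{proof}See Appendix D.\end{proof}

\section{Examples}
In all examples the design is uniform, $T=1$ and $\theta=\mu(1)$. The treatment effect is the same in all periods, and $\cL$ may be unrestricted or additive.

\paragraph{Finite sample bias.} Let $P=2$, let $X_1,X_2$ be independent standard normal, and let $Y_p^0=0$ and $Y_p^1=X_p^2$, so that $\theta=1$. Use $h_p=\alpha_z+\eta x_p$ and $V=I$, which satisfy the conditions of \cite{MSP}. Let $A_i$ and $B_i$ be the baselines of subject $i$ in the active and the placebo period. These are independent standard normal. With $S_A$ and $S_B$ their centred sums of squares,
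\[
\hat\mu_2=\hat\mu_3=\frac1n\sum_iA_i^2-\hat\eta(\bar A-\bar B),\qquad
\hat\eta=\frac{2\bar AS_A+\sum_i(A_i-\bar A)^3}{S_A+S_B}.
\]
The means $\bar A,\bar B$ are independent of the centred samples, and $E\{S_A/(S_A+S_B)\}=1/2$ by symmetry. Hence $E\hat\mu_2=1-1/n$ for every $n$.

\paragraph{Adjustment can do harm.} Keep the same design and working model. Let $X_p=\xi_0+\xi_p$ and $Y_p^z=\xi_0$, with $\xi_0,\xi_1,\xi_2$ independent standard normal. Then $\hat\mu_1=0=\theta$ exactly. On the other hand $\hat\mu_2=\hat\mu_3=-\hat\eta(\bar A-\bar B)$ and $\hat\eta\to1/2$, so the asymptotic variance of $\sqrt n\hat\mu_2$ is $1/2$. The efficiency gain expected in \cite{MSP} therefore fails in general. The cause is the familiar mixing of between-subject and within-subject slopes \cite{KR}.

\paragraph{A flexible weight matrix.} Take a pairwise balanced design with $P=4$ and no baselines. Let $Y_p^z=\alpha_z+e_p$, where $e\sim\mathcal N(0,V)$ with $V=I+\omega vv^\top$ and $v=(1,1,-1,-1)^\top$. This describes a subject-specific shift halfway through the trial. Use the working model $h_p=\alpha_z$. Any block exchangeable weight matrix returns $\hat\mu_1$, and $n\Var(\hat\mu_1)=2+8\omega/3$.

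The true $V$ is not block exchangeable, but all its $\Omega_q$ equal $\Omega=(3+8\omega)/(3+12\omega)$. By Theorem \ref{th:weights}, weighting with it is consistent under arbitrary misspecification. By (\ref{cg}) below, the asymptotic variance is $2/\Omega<3$, so the gain is unbounded as $\omega\to\infty$. A direct calculation gives $Mc=(\Omega/4)c$. Since $c\in\cL$ and $|c|^2=1/2$, Corollary \ref{cor:closed} shows that $2/\Omega$ equals $\sigma^2(Q)$.

\paragraph{No weight matrix is enough.} Take $P=3$, all six sequences with equal probability, and no baselines. Let $e=(e_1,e_2,e_3)$ be uniform on the vertices of a regular tetrahedron, scaled so that $Ee=0$ and $\Var(e)=I$, and rotated so that each coordinate takes four distinct values. Let $Y_p^z=e_p$.

Consider any unbiased estimator that averages a function $a_0(Z)+a(Z)^\top Y$. This includes $(c+\lambda)^\top S$ for all fixed $h$, $V$ and $\lambda$. Unbiasedness forces $E\{J_Z^\top a(Z)\}\in c+\cL^\perp$. By Jensen's inequality in each cell, and because $c\in\cL$, its variance is at least $E|a(Z)|^2/n\ge3|c|^2/n=2/n$.

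Nevertheless $\sigma^2(Q)=0$. Any one outcome determines $e$, so orthogonality to (\ref{overlap}) makes $\varphi$ the same function of $e$ on any two sequences that share a cell. Sequences differing by a transposition share a cell, and therefore $\varphi$ is a function of $e$ alone. Thus $\sigma^2(Q)=E(\varphi u_0)=E(\varphi\,c^\top\bY)=0$, because $c^\top\bY=0$. By Theorem \ref{th:main}, $n\Var(\hat\theta)\to0$.

\section{Discussion}
Exact unbiasedness and full asymptotic efficiency can be had together in any cross-over trial without carry-over. The information beyond the unadjusted estimator comes from the baselines, from the outcomes in shared cells, and from any restriction on the means. Theorem \ref{th:main} shows that there is no other source.

The proof of Theorem \ref{th:main} uses only that each sequence reveals a known subset of the cells. It therefore also covers carry-over that lasts a known number of periods. A cell is then a period together with the relevant recent treatments, and baselines affected by earlier treatments are counted among the outcomes.

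There are limitations. The list of rectangles was chosen to reach the bound at every distribution, and we make no claim about its precision in a trial with a few dozen subjects. For such a trial, a short list of variates, or (\ref{gls}) with a fitted mixed model, is the natural choice. Both retain the exact statements in Theorem \ref{th:main}(ii), given finite variance. We have not examined these choices by simulation, and confidence intervals based on $\hat v$ are justified only asymptotically. We have also assumed that no scheduled measurements are missing.

\section*{Appendix A: Proof of Theorem \ref{th:weights}}
We first note that
\begin{equation}\label{star}
CV^{(s)}=CV^{(s')}\quad\text{implies}\quad V^{(s)}=V^{(s')}.
\end{equation}
Indeed, the difference $V^{(s)}-V^{(s')}$ is symmetric and has equal block rows, so all its blocks are equal. They sum to zero, since both matrices are rearrangements of the blocks of $V$.

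\paragraph{Part (i).} The matrix $L_s$ is orthogonal, so $L_s^\top W=(V^{(s)})^{-1}L_s^\top$. The rows of (\ref{wls}) that belong to $\alpha$, and the definition of $\hat\mu_3$, give
\[
\sum_i(V^{(Z_i)})^{-1}L_{Z_i}^\top\hat\varepsilon_i=0,\qquad\hat\mu_3-\hat\mu_2=\frac1nC\sum_iL_{Z_i}^\top\hat\varepsilon_i .
\]
If $V^{(s)}$ does not depend on $s$, the first equation makes the second expression zero.

Conversely, use the working model $h_p=\alpha_z$. For $s\ne s'$ and any vector $y$, take a data set in which two subjects have sequences $s$ and $s'$ and outcomes $L_sV^{(s)}y$ and $-L_{s'}V^{(s')}y$, and all other outcomes are zero. Then $\hat\alpha=0$, and $\hat\mu_2=\hat\mu_3$ gives $C(V^{(s)}-V^{(s')})y=0$. Now apply (\ref{star}).

\paragraph{Part (ii).} We have $(\Lambda r)_z=P^{-1}\sum_pr_{pz}$ for any vector $r$ indexed like $\bY$, so $\mu=C\Lambda m$. By the law of large numbers over blocks, $\hat\beta$ converges to the solution $\beta^*$ of $E\{D^\top W(Y-D\beta^*)\}=0$. Put $r_{pz}=E\{Y_p^z-h_p(X,z,\beta^*)\}$. Then $\hat\mu_2\to\mu-C\Lambda r$ in probability. Since $Z$ is independent of $F$, the rows of the limiting equation that belong to $\alpha$ read $G_1r=0$. If $CG_0^{-1}G_1=C\Lambda$, it follows that $C\Lambda r=0$.

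Conversely, the working model $h_p=\alpha_z$ gives $\hat\mu_2\to CG_0^{-1}G_1m$. This must equal $C\Lambda m$ for every $m$.

\paragraph{Part (iii).} If $V^{(s)}$ does not depend on $s$, then $G_0=(V^{(s)})^{-1}$ and $G_1=G_0\Lambda$, so the condition in (ii) holds. In a Latin square the sequences partition the cells. The condition in (ii) then says that $CG_0^{-1}L_s^\top W=CL_s^\top$ for each $s$, that is, $CG_0^{-1}=CV^{(s)}$. By (\ref{star}) this implies the condition in (i).

In a pairwise balanced design, for any $p\ne q$ some sequence has $s_p=0$ and $s_q=1$. For this sequence $V^{(s)}_{00}=V_{pp}$ and $V^{(s)}_{01}=V_{pq}$. The condition in (i) therefore implies block exchangeability, and the converse is clear. Furthermore,
\[
(G_1r)_z=\frac1P\sum_q\Big\{W_{qq}r_{qz}+\frac1{P-1}\sum_{p\ne q}W_{pq}\sum_{z'\ne z}r_{qz'}\Big\},
\]
so that $(CG_1r)_z=P^{-1}\sum_q\Omega_q(r_{qz}-r_{q0})$. Taking $r_{qz}=\alpha_z$ gives $CG_0=(I\otimes\bar\Omega)C$, where $\bar\Omega=P^{-1}\sum_q\Omega_q$. As $CG_0$ is surjective, $\bar\Omega$ is invertible, and
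\begin{equation}\label{cg}
CG_0^{-1}=(I\otimes\bar\Omega^{-1})C,\qquad(CG_0^{-1}G_1r)_z=\frac1P\sum_q\bar\Omega^{-1}\Omega_q(r_{qz}-r_{q0}).
\end{equation}
The last expression equals $(C\Lambda r)_z$ for all $r$ if and only if $\Omega_q=\bar\Omega$ for all $q$. \qed

\section*{Appendix B: Lower bounds in Theorem \ref{th:main}}
We may assume $\sigma^2(Q)>0$. We apply information inequalities to a tilted family of distributions, a familiar route to finite sample bounds \cite{Hansen}. At $Q$ itself, $\varphi$ need not be the score of any such family. We therefore first move $Q$ slightly.

For $a\subseteq\cC$, let $\zeta_a(F)$ be $F$ with the outcomes in all cells outside $a$ replaced by zero. Note that $\zeta_a\circ\zeta_{a'}=\zeta_{a\cap a'}$. For $0<\epsilon<1$ put
\[
\bar Q=2^{-|\cC|}\sum_{a\subseteq\cC}Q\circ\zeta_a^{-1},\qquad Q_\epsilon=(1-\epsilon)Q+\epsilon\bar Q .
\]
Since $m(\bar Q)=m(Q)/2$ and $\|\bar Q\|\le\|Q\|$, we have $Q_\epsilon\in\cM$ and $\|Q_\epsilon-Q\|\le2\epsilon\|Q\|$. For each $a$, the distribution $Q_\epsilon\circ\zeta_a^{-1}$ is a mixture of distributions $Q\circ\zeta_{a'}^{-1}$, each of which is at most $2^{|\cC|}\bar Q$. Hence
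\begin{equation}\label{dom}
Q_\epsilon\circ\zeta_a^{-1}\le(2^{|\cC|}/\epsilon)\,Q_\epsilon .
\end{equation}
Also, $\sigma^2(Q)$ is the infimum of $E_Q(u_0-u-y)^2$ over $u\in\cU$ and $y\in\mathbb R$, and these expectations are nonnegative and linear in $Q$. Hence
\begin{equation}\label{conc}
\sigma^2(Q_\epsilon)\ge(1-\epsilon)\sigma^2(Q).
\end{equation}

\begin{lem}\label{lem:lift}
There is a bounded function $\psi(F)$ with the following properties under $Q_\epsilon$. We have $E\psi=0$ and $E(\psi\bY)\in\cL$. With $\ell=E(\psi\mid O)$ and $d=E(\psi\,c^\top\bY)$, we have $E\ell^2>0$ and
\[
d^2/E\ell^2\ge(1-2\epsilon)\sigma^2(Q).
\]
\end{lem}

\begin{proof}
In this proof all expectations, and $\varphi$, refer to $Q_\epsilon$. Write $\varphi_s=\varphi(s,X,J_s\bY)$, a square integrable function of $\zeta_s(F)$. Let $\mathcal A$ be the family of all sets of cells that are contained in some sequence. For $a\in\mathcal A$, choose $s\supseteq a$ and define a finite signed measure $\nu_a$ on the full data by
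\[
\int f\,d\nu_a=E\{\varphi_s\,f(\zeta_a(F))\},\qquad f\text{ bounded}.
\]
This does not depend on the choice of $s$. Indeed, if also $s'\supseteq a$, then $f(\zeta_a(F))$ is a function of $(X,\bY_{s\cap s'})$, and $\varphi$ is orthogonal to the corresponding variate (\ref{overlap}). It follows that $\nu_a\circ\zeta_s^{-1}=\nu_{a\cap s}$ for every $s\in\cS$.

By the Cauchy--Schwarz inequality and (\ref{dom}),
\[
\Big(\int f\,d\nu_a\Big)^2\le(2^{|\cC|}/\epsilon)\,E\varphi_s^2\;Ef(F)^2 .
\]
So each $\nu_a$ has a square integrable density with respect to $Q_\epsilon$.

We now glue these measures by inclusion and exclusion. That compatible marginals have a signed extension is known in other contexts \cite{AB}. Put
\[
\nu=\sum_{a\in\mathcal A}\ \sum_{a'\subseteq a}(-1)^{|a\setminus a'|}\nu_{a'},
\]
and let $\psi^*\in L^2(Q_\epsilon)$ be the density of $\nu$. Taking the image under $\zeta_s$ replaces $\nu_{a'}$ by $\nu_{a'\cap s}$. If $a$ contains a cell $j\notin s$, the inner sum then vanishes, as one sees by pairing $a'$ with $a'\cup\{j\}$ for $j\notin a'$. The remaining terms are those with $a\subseteq s$, and they sum to $\nu_s$ by M\"obius inversion. Thus $\nu\circ\zeta_s^{-1}=\nu_s$, which means that $E\{\psi^*\mid\zeta_s(F)\}=\varphi_s$. Since $Z$ is independent of $F$, we obtain
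\[
E(\psi^*\mid O)=\varphi .
\]

Consequently $E\psi^*=0$ and $E(\psi^*\bY)=E(\psi^*H)=E(\varphi H)$. This vector lies in $\cL$, because $\varphi$ is orthogonal to the constraint variates. Moreover $c^\top E(\varphi H)=E(\varphi u_0)=\sigma^2(Q_\epsilon)$. So for $\psi^*$ both $d$ and $E\ell^2$ equal $\sigma^2(Q_\epsilon)$, and so does the ratio $d^2/E\ell^2$.

The conditions $E\psi=0$ and $E(\psi\bY)\in\cL$ define a closed subspace of finite codimension in $L^2(Q_\epsilon)$. A dense linear subspace meets such a subspace in a dense subset, so $\psi^*$ is a limit of bounded functions that satisfy the conditions. Both $d$ and $E\ell^2$ are continuous in $\psi$, and (\ref{conc}) completes the proof.
\end{proof}

For small $|\tau|$, the distribution $Q_{\epsilon,\tau}=(1+\tau\psi)Q_\epsilon$ belongs to $\cM$, and its target is $\theta(Q_\epsilon)+\tau d$. The likelihood ratio of the whole trial with respect to $\tau=0$ is $\prod_i\{1+\tau\ell(O_i)\}$. Given the assignments, the $O_i$ are independent, and $E(\ell\mid Z)=E\psi=0$. Therefore $\sum_i\ell(O_i)$ has mean zero and variance $nE\ell^2$ under $Q_\epsilon$. Likewise, the Fisher information at $\tau$ is $nE\{\ell^2/(1+\tau\ell)\}$, with the expectation under $Q_\epsilon$.

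\paragraph{Lower bound in (i).} Let $\tilde\theta$ be unbiased. For small $|\tau|$,
\[
E_{Q_\epsilon}\Big[\tilde\theta\prod_i\{1+\tau\ell(O_i)\}\Big]=\theta(Q_\epsilon)+\tau d .
\]
Comparing coefficients of $\tau$ shows that the covariance of $\tilde\theta$ and $\sum_i\ell(O_i)$ is $d$. By the Cauchy--Schwarz inequality,
\[
\Var_{Q_\epsilon}(\tilde\theta)\ge\frac{d^2}{nE\ell^2}\ge\frac{(1-2\epsilon)\sigma^2(Q)}n .
\]
Expanding the product measure writes $E_{Q_\epsilon}\tilde\theta^2$ as $\sum_{j=0}^n\epsilon^j(1-\epsilon)^{n-j}K_j$ with $K_j\geq0$ and $K_0=E_Q\tilde\theta^2$. The $K_j$ are finite, since the sum is finite at $\epsilon=1/2$. Also $\theta(Q_\epsilon)\to\theta(Q)$. Letting $\epsilon\downarrow0$ gives $\Var_Q(\tilde\theta)\ge\sigma^2(Q)/n$.

\paragraph{Lower bound in (iv).} Given $\delta$, choose $\epsilon$ and then $\tau_0$ so small that $\tau_0\sup|\psi|<1$ and $\|Q_{\epsilon,\tau}-Q\|\le\delta$ for $|\tau|\le\tau_0$. Take a smooth prior on $[-\tau_0,\tau_0]$ that vanishes at the endpoints and has finite Fisher information $I_0$. The van Trees inequality \cite{GL} says that the Bayes risk of any estimator of $\theta(Q_\epsilon)+\tau d$ is at least $d^2/(\bar I+I_0)$, where $\bar I$ is the prior mean of the Fisher information of the data. Hence
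\[
R_{n,\delta}(\tilde\theta_n,Q)\ge\frac{nd^2}{nE\ell^2/(1-\tau_0\sup|\psi|)+I_0}.
\]
Let $n\to\infty$, then $\tau_0\downarrow0$, and then $\epsilon\downarrow0$. \qed

\section*{Appendix C: Upper bounds in Theorem \ref{th:main}}
Let $g(O)$ be a fixed square integrable function, and let $\bar g$ be its average over one block. Then
\begin{equation}\label{block}
E\bar g=Eg,\qquad\Var(\bar g)\le\Var(g)/b,
\end{equation}
with equality if $E(g\mid Z)$ is constant. This is trivial for $b=1$. For permuted blocks, the conditional mean of $\bar g$ given the assignments is $Eg$, and the conditional variance is $E\{\Var(g\mid Z)\}/b$.

For $u\in\cU$, the average of $(u_0-u)(O_i)$ is thus unbiased, with variance at most $\Var(u_0-u)/n$. Together with Appendix B, this proves (i).

\paragraph{Part (ii).} There is a constant $K$, not depending on $l$ or $Q$, such that $|u_l|\le K(1+|\bY|)$ for all $l\geq0$. Since $\hat\gamma_j$ is bounded, each $\hat\theta_j$ has finite variance. Every $g_\gamma$ has mean $\theta$, and $\hat\gamma_j$ does not depend on block $j$. So
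\begin{equation}\label{cond}
E(\hat\theta_j\mid\text{all blocks except }j)=\theta,
\end{equation}
and $\hat\theta$ is unbiased.

Because $2N'<N$, among any two distinct blocks there is one, say $j$, that is not a training block of the other, say $j'$. Then $\hat\theta_{j'}$ is a function of the blocks other than $j$. By (\ref{cond}), $\hat\theta_j$ and $\hat\theta_{j'}$ are uncorrelated. It follows that $\Var(\hat\theta)=N^{-2}\sum_j\Var(\hat\theta_j)$ and
\[
E\sum_j(\hat\theta_j-\hat\theta)^2=\sum_j\Var(\hat\theta_j)-N\Var(\hat\theta)=N(N-1)\Var(\hat\theta).
\]

\paragraph{An oracle inequality.} Let $v_Q(\gamma)=\Var_Q(g_\gamma)=E_Qg_\gamma^2-\theta^2$. The $\hat\gamma_j$ have a common distribution, so (\ref{block}) and (\ref{cond}) give $n\Var_Q(\hat\theta)\le E_Qv_Q(\hat\gamma_1)$.

Let $\Delta_{ll'}$ be the average of $u_lu_{l'}$ over the training blocks of block 1, minus its expectation. It is an average of $N'$ independent centred block averages. For independent centred variables and $1\le r\le2$, the inequality of von Bahr and Esseen \cite{vBE} states that $E|\sum\xi_j|^r\le2\sum E|\xi_j|^r$. With $r=\kappa/2$ it gives
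\[
E|\Delta_{ll'}|\le K'\|Q\|^{2/\kappa}n^{-(1-2/\kappa)},
\]
where $K'$ does not depend on $l$, $l'$, $n$ or $Q$. On the set $\sum_l|\gamma_l|\le k$, the training average of $g_\gamma^2$ differs from its expectation by at most $(1+k)^2\sum_{l,l'=0}^k|\Delta_{ll'}|$. Since $\hat\gamma_1$ minimizes the training average,
\begin{equation}\label{oracle}
n\Var_Q(\hat\theta)\le E_Qv_Q(\hat\gamma_1)\le\min_{\sum|\gamma_l|\le k}v_Q(\gamma)+2K'(1+k)^4\|Q\|^{2/\kappa}n^{-(1-2/\kappa)} .
\end{equation}
The last term tends to zero because $k=\lceil\log n\rceil$.

\paragraph{Part (iii).} Indicators of rational rectangles span a dense subspace of $L^2$ for every probability measure on a Euclidean space. The squared norm of (\ref{overlap}) is $(\pi_s^{-1}+\pi_{s'}^{-1})Ef^2$. Hence $u_1,u_2,\dots$ span a dense subspace of $\bar\cU$. Every finite linear combination is feasible for large $n$, so the minimum in (\ref{oracle}) tends to $\sigma^2(Q)$. As $v_Q\ge\sigma^2(Q)$, we conclude that $E_Qv_Q(\hat\gamma_1)\to\sigma^2(Q)$.

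The function $g_\gamma-\theta-\varphi$ lies in $\bar\cU$ and is thus orthogonal to $\varphi$. Its mean is zero and its variance is $v_Q(\gamma)-\sigma^2(Q)$. Let $\bar\varphi_j$ be the average of $\varphi$ over block $j$, and put $r_j=\hat\theta_j-\theta-\bar\varphi_j$. The argument for (ii) shows that the $r_j$ are centred and uncorrelated. By (\ref{block}),
\[
nE\Big(\frac1N\sum_jr_j\Big)^2=bEr_1^2\le E_Qv_Q(\hat\gamma_1)-\sigma^2(Q)\to0 .
\]
This is the stated expansion.

The $\bar\varphi_j$ are independent and identically distributed, with mean zero and variance $\sigma^2(Q)/b$, because $E(\varphi\mid Z)=0$. This gives the limit of the variance and the normal limit. Finally, $n\hat v$ is $b$ times the sample variance of the $\bar\varphi_j+r_j$. Since $N^{-1}\sum_jr_j^2\to0$ in probability, the law of large numbers gives $n\hat v\to\sigma^2(Q)$.

\paragraph{Part (iv).} Fix $g=u_0-u$, where $u$ is a finite linear combination of $u_1,u_2,\dots$. There is a constant $K_g$ with $\{g-\theta(Q)\}^2\le K_g(1+|\bY|^\kappa)$. If $\|Q'-Q\|\le\delta$, then $\|Q'\|\le\|Q\|+\delta$ and
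\[
\Var_{Q'}(g)\le E_{Q'}\{g-\theta(Q)\}^2\le\Var_Q(g)+K_g\delta .
\]
Applying (\ref{oracle}) at $Q'$, and using that $\hat\theta$ is unbiased, we get $\limsup_nR_{n,\delta}(\hat\theta,Q)\le\Var_Q(g)+K_g\delta$. Let $\delta\downarrow0$ and take the infimum over $g$. The reverse inequality was proved in Appendix B. \qed

\section*{Appendix D: Proofs of the corollaries}
\paragraph{Corollary \ref{cor:closed}.} Let $\bar\cU_0$ be the closed span of the overlap variates. It contains (\ref{overlap}) for every square integrable $f$. Fix any vector $c'$. We show that $c'^\top S$ is the residual of $c'^\top H$ after projection on $\bar\cU_0$.

First, by (\ref{gls}) we can write
\[
c'^\top(S-H)=a_0(X,Z)+\sum_{j\in\cC}I(j\in Z)\,a_j(X,Z)^\top\bY_j,
\]
with $a_0$ square integrable and the $a_j$ bounded. The identity $E(S-H\mid F)=0$ holds for all values of $F$. Hence $\sum_s\pi_sa_0(x,s)=0$ and $\sum_{s\ni j}\pi_sa_j(x,s)=0$. Fixing one sequence $s'\ni j$, the $j$th term equals
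\[
\sum_{s\ni j,\ s\ne s'}\left\{\frac{I(Z=s)}{\pi_s}-\frac{I(Z=s')}{\pi_{s'}}\right\}\pi_s\,a_j(X,s)^\top\bY_j ,
\]
and $a_0$ has a similar representation. So $c'^\top(S-H)\in\bar\cU_0$.

Second, let $a=s\cap s'$ for two distinct sequences, and consider the conditional mean of $J_s^\top V(X,s)^{-1}J_s\{\bY-h(X)\}$ given $(X,\bY_a)$. It is zero if $a$ is empty. In the Gaussian case it equals $\Var(\bY_a\mid X)^{-1}\{\bY_a-h_a(X)\}$ in the cells of $a$, and zero elsewhere. In both cases it is the same for $s$ and $s'$. So $c'^\top S$ is orthogonal to $\bar\cU_0$.

Applying this with $c'=c$ and with $c'=\lambda\in\cL^\perp$, the remaining projection in (\ref{bound}) amounts to minimizing $\Var\{(c+\lambda)^\top S\}$ over $\lambda$. Finally $E(S\mid X)=h(X)$ and $\Var(S\mid X)=M(X)^{-1}$, so $\Var(S)=\Gamma$. \qed

\paragraph{Corollary \ref{cor:dom}.} The first claim follows from Theorem \ref{th:main}(i) and (iii), since $\hat\mu_{1t}(z)$ is unbiased and is an average over independent, identically distributed blocks.

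For the second claim, fix a possible data set. Choose $Q$ as follows. The vector $X$ is uniform on the observed baseline vectors. Independently of $X$, the coordinates of $\bY$ are independent and uniform on a finite symmetric set containing all observed outcomes. Then $m(Q)=0$, so $Q\in\cM$, and the data set has positive probability.

For $a\subseteq s$ we have $E(u_0\mid X,\bY_a,Z=s)=P\sum_{j\in a}c_j^\top\bY_j$, which does not depend on $s$. So $u_0$ is orthogonal to the overlap variates. The matrix $E(HH^\top)$ is a multiple of the identity and $c\in\cL$, so $u_0$ is also orthogonal to the constraint variates. Thus $\varphi=u_0$ and $\Var_Q\{\hat\mu_{1t}(z)\}=\sigma^2(Q)/n$.

If an unbiased $\tilde\theta$ has no larger variance at $Q$, then the unbiased estimator $\{\tilde\theta+\hat\mu_{1t}(z)\}/2$ has variance at most
\[
\sigma^2(Q)/n-\tfrac14E_Q\{\tilde\theta-\hat\mu_{1t}(z)\}^2 .
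\]
By Theorem \ref{th:main}(i), the two estimators agree almost surely under $Q$. In particular, they agree on the given data set. \qed

\end{document}
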